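# A universal limit on the enhancement of pair production by chirped and asymmetric pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far pulse shaping can raise electron-positron pair production in a homogeneous electric field. For every pulse with an integrable potential $\mathbf A$, of any strength, duration, chirp and time-dependent polarization, we prove that the exact pair density obeys

$$n\le n_{\rm B}+15M^{3/2}\int|e\mathbf A|^{5/2}dt,\qquad M=\max(m,\sup|e\mathbf A|).$$

Here $n_{\rm B}$ is the first-order yield, which depends only on the power spectrum above $2m$. The power $5/2$ is optimal, and a similar inequality holds for the smoothed momentum spectrum. For the asymmetric chirped pulse of Chen *et al.*, with any ellipticity, we prove that $n\sim(eE_0)^2\tau_2/(48\sqrt\pi)$ as the falling time $\tau_2$ grows. The enhancement found numerically for this pulse therefore has no upper limit, and its yield per unit fluence tends to the largest value that the inequality allows.

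## I. Introduction

A strong electric field creates electron-positron pairs from the vacuum [1]. In a static field the rate is exponentially small below $E_{\rm cr}=m^2/e$, a value far beyond present lasers. Much work has therefore gone into time profiles that raise the yield, such as dynamical assistance [2] and frequency chirps [3].

Chen *et al.* [4] combined a chirp with an asymmetric envelope in the Dirac-Heisenberg-Wigner (DHW) formalism. With falling times up to five times the rising time, they found a gain of more than four orders of magnitude. Li *et al.* [5] compared five chirp laws, reported nine orders for a sinusoidal chirp, and traced that gain to frequencies above $2m$. Asymmetric pulses have since been studied with other envelopes [6] and with circular polarization [7]. Optimal control has also been applied [8]. These numerical studies do not tell us how large the yield can be over all pulse shapes. Analytically, the first-order yield has been compared with the exact one for the Sauter pulse [9], and single-mode bounds on Bogoliubov coefficients are known [10].

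In this paper we show that the first-order yield bounds the exact yield from above, up to an explicit remainder that is local in time. The inequality holds even for pulses so long or so strong that perturbation theory fails. We then show that the pulses of Ref. [4] attain it asymptotically. We know of no earlier inequality of this form.

The method builds on known ideas. Bounding the logarithm of a transmission coefficient by discarding zeros that contribute with a definite sign comes from trace formulas [11]. Regularized determinants are used in a similar way for non-self-adjoint operators [12]. The splitting of the potential in Sec. IV B and the form of the remainder are modeled on Cwikel and Lieb-Thirring estimates [13].

Section II gives the formalism and Sec. III the fields. Section IV treats the momentum spectrum, Sec. V the number density, and Sec. VI summarizes. We set $\hbar=c=1$, take $m>0$, and neglect backreaction. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for Schatten norms.

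## II. DHW formalism and its determinant form

Put $\mathbf a=e\mathbf A$, so that $e\mathbf E=-\dot{\mathbf a}$. The mode with canonical momentum $\mathbf q$ has the Hamiltonian

$$H(t)=H_0+V(t),\qquad H_0=\boldsymbol\alpha\cdot\mathbf q+\beta m,\qquad V=-\boldsymbol\alpha\cdot\mathbf a(t).$$

Let $\Omega=\sqrt{\mathbf q^2+m^2}$, $\mathbf v=\mathbf q/\Omega$ and $P_\pm=(1\pm H_0/\Omega)/2$.

The DHW equations [14] describe the evolution of the projector onto the filled states. Let $U(t)$ be the propagator from $0$ to $t$, let $\Pi(t)$ be the negative-energy projector of $H(t)$, and put $Q=U^\dagger\Pi U$. The final spin-summed distribution and the density are

$$f(\mathbf q)=\tfrac12\|Q(+\infty)-Q(-\infty)\|_2^2,\qquad n=\int\frac{d^3q}{(2\pi)^3}f.\tag{1}$$

We call a pulse *admissible* if $\mathbf a$ is integrable and the fluence $\Phi=\int|e\mathbf E|^2dt$ is finite. Then $\mathbf a$ is bounded and tends to zero at both ends. We use the notation

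$$a_*=\sup|\mathbf a|,\qquad M=\max(m,a_*),\qquad I_p=\int|\mathbf a|^pdt .$$

For an admissible pulse let $S$ be the scattering matrix and $B=P_+SP_-$. Then $f=f_1+f_2$, where $f_1,f_2$ are the squared singular values of $B$. With $S_{++}$ the positive-energy block of $S$, define

$$\ell(\mathbf q)=-\sum_s\ln(1-f_s)=-2\ln|\det S_{++}|,\qquad \Gamma=\int\frac{d^3q}{(2\pi)^3}\,\ell .$$

The vacuum survives in a volume $\mathcal V$ with probability $e^{-\Gamma\mathcal V}$. Since $f\le\ell$, we have $n\le\Gamma$.

Let $\hat{\mathbf a}(w)=\int\mathbf a\,e^{iwt}dt$. The first-order (Born) distribution is

$$f_{\rm B}=\|P_+\,\boldsymbol\alpha\cdot\hat{\mathbf a}(2\Omega)\,P_-\|_2^2=2\left(|\hat{\mathbf a}(2\Omega)|^2-|\mathbf v\cdot\hat{\mathbf a}(2\Omega)|^2\right).$$

Its integral is the familiar expression [1,9]

$$n_{\rm B}=\frac1{12\pi}\int\frac{dw}{2\pi}\,\sigma(w)\,|e\hat{\mathbf E}(w)|^2,\qquad \sigma(w)=\sqrt{1-\frac{4m^2}{w^2}}\left(1+\frac{2m^2}{w^2}\right),\tag{2}$$

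with $\sigma=0$ for $|w|\le2m$. The function $\sigma$ increases with $|w|$ to the limit $1$.

We now continue the momentum to complex values. Fix a real unit vector $\boldsymbol\nu$ and put $\mathbf q=\lambda\boldsymbol\nu$, where $\lambda=\xi+i\eta=\rho e^{i\vartheta}$ lies in the sector

$$\Sigma=\{0\le\vartheta\le\pi/3\}.$$

With the principal root $\Omega=\sqrt{\lambda^2+m^2}$ we have ${\rm Im}\,\Omega\ge0$. Also $|\Omega|^2\ge{\rm Re}(e^{-i\vartheta}\Omega^2)=(\rho^2+m^2)\cos\vartheta$, so

$$\|P_\pm\|_2^2=1+\frac{\rho^2+m^2}{|\Omega|^2}\le c_\vartheta:=1+\sec\vartheta\le3.\tag{3}$$

Let $G$ be convolution with the Green function of $i\partial_t-H_0$,

$$G(t)=-i\Theta(t)P_-e^{i\Omega t}+i\Theta(-t)P_+e^{-i\Omega t}.$$

On $L^2(\mathbb R;\mathbb C^4)$ define $K=|\mathbf a|^{1/2}GV|\mathbf a|^{-1/2}$, where $V|\mathbf a|^{-1/2}=0$ wherever $\mathbf a=0$. By (3), $\|K\|_2^2\le3I_1^2$. In terms of the eigenvalues $\mu_j$ of $K$, set

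$$D(\lambda)={\det}_2(1-K^2)=\prod_j(1-\mu_j^2)e^{\mu_j^2},\qquad W=\ln|D|.$$

Standard properties of ${\det}_2$ and of singular values are taken from Ref. [15]. We also use the elementary inequality

$$\ln|1-z|+{\rm Re}\,z\le\min\left(|z|^2/2,\;2|z|\right).\tag{4}$$

The first bound follows from $\ln x\le(x^2-1)/2$ and the second from $\ln|1-z|\le|z|$.

**Lemma 1.** *The function $D$ is bounded and continuous on $\Sigma$ and analytic inside it. For $\rho\ge0$,*

$$W(\rho)=f_{\rm B}(\rho\boldsymbol\nu)-\bar\ell(\rho\boldsymbol\nu),\qquad \bar\ell(\mathbf q):=\tfrac12[\ell(\mathbf q)+\ell(-\mathbf q)].\tag{5}$$

*Proof.* By dominated convergence, $K$ is continuous on $\Sigma$ and analytic inside it in the Hilbert-Schmidt norm. Equation (4) gives $W\le\|K\|_2^4/2$, so $D$ is bounded.

For real $\lambda$ we use the Jost-Pais reduction [16]. Write $G(t)=-i\Theta(t)e^{-iH_0t}+iP_+e^{-iH_0t}$. Then $K=K_0+Z_1Z_2$, where $K_0$ is a Volterra operator and

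$$Z_1u=|\mathbf a|^{1/2}e^{-iH_0t}u\quad(u\in{\rm Ran}\,P_+),\qquad Z_2\psi=i\int P_+e^{iH_0t}V|\mathbf a|^{-1/2}\psi\,dt .$$

The function $(1-K_0)^{-1}Z_1u$ is $|\mathbf a|^{1/2}$ times the Dirac solution with incoming value $u$. Hence $1-Z_2(1-K_0)^{-1}Z_1=S_{++}$. Since ${\det}_2(1-K_0)=1$,

$${\det}_2(1-K)=e^{{\rm tr}Z_1Z_2}\det S_{++}.$$

The exponent $i\int{\rm tr}(P_+V)\,dt$ is imaginary, so $\ln|{\det}_2(1-K)|=-\ell(\mathbf q)/2$. Comparing the terms of second order in the amplitude of $\mathbf a$ gives ${\rm Re}\,{\rm tr}K^2=f_{\rm B}$. Finally, $\beta K(\mathbf q)\beta=-K(-\mathbf q)$ and

$$D={\det}_2(1-K)\,{\det}_2(1+K)\,e^{{\rm tr}K^2}.$$

This proves (5). ∎

## III. The external field form

The upper bounds below apply to every admissible pulse. The direction of $\mathbf E(t)$ may move freely in three dimensions.

To show that the bounds are attained, we use the field of Ref. [4] with a general polarization vector $\boldsymbol\epsilon\in\mathbb C^3$, $|\boldsymbol\epsilon|=1$:

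$$\mathbf E(t)=E_0h(t)\,{\rm Re}\left[\boldsymbol\epsilon\,e^{-i\phi(t)}\right],\qquad \phi=bt^2+\omega t,\qquad h=\begin{cases}e^{-t^2/2\tau_1^2},&t<0,\\ e^{-t^2/2\tau_2^2},&t\ge0.\end{cases}\tag{6}$$

The asymmetry parameter is $k=\tau_2/\tau_1$. A real $\boldsymbol\epsilon$ gives the pulse of Ref. [4], and a circular one gives that of Ref. [7]. This field generally has a nonzero net impulse and so is not admissible. We deal with that point in Sec. V C.

The instantaneous frequency is $\dot\phi=\omega+2bt$. For the values $\omega=0.6m$, $b=0.012m^2$, $\tau_2=50/m$ of Ref. [4], it reaches $2m$ at $t\approx58/m$, where $h\approx1/2$. This suggests that the one-photon term (2) is responsible for the enhancement.

## IV. Momentum spectra of the produced particles

We first bound the spectrum along each axis $\pm\boldsymbol\nu$. Define

$$\delta(\lambda)=\frac{\xi\eta}{\sqrt{\xi^2+m^2}}.$$

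Choose $\lambda_0$ with $0<\arg\lambda_0\le\pi/6$ and write $\lambda_0^3=x_0+iy_0$. Introduce the window

$$\chi(\rho)=\frac{y_0^2}{(\rho^3-x_0)^2+y_0^2}.$$

For small $\arg\lambda_0$ this is approximately a Lorentzian centered at $\rho=|\lambda_0|$, with half-width $\delta(\lambda_0)$ in energy.

**Theorem 1.** *For every admissible pulse, every $\boldsymbol\nu$, and every such $\lambda_0$ with $\delta_0:=\delta(\lambda_0)\ge2a_*$,*

$$\int_0^\infty\chi(\rho)\left[\bar\ell-f_{\rm B}\right](\rho\boldsymbol\nu)\,\rho^2d\rho\;\le\;282\,\chi(0)\,M^{3/2}I_{5/2}+\frac{\pi y_0}{2\delta_0^3}\,I_4 .\tag{7}$$

The proof moves the momentum integral from the real axis to the ray $\vartheta=\pi/3$. There the Green function decays, and $W$ has bounds that are local in time.

### A. Resolvent estimates

For $0<\vartheta\le\pi/3$, the operator $G$ is the Fourier multiplier $R(w)=(w-H_0)^{-1}$. It is bounded, and $K$ has the same nonzero eigenvalues as $GV$.

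Let $H_r=\xi\,\boldsymbol\alpha\cdot\boldsymbol\nu+\beta m$. Then $H_0=H_r+i\eta\,\boldsymbol\alpha\cdot\boldsymbol\nu$ and $\{H_r,\boldsymbol\alpha\cdot\boldsymbol\nu\}=2\xi$. For real $w$ and any spinor $\psi$,

$${\rm Im}\langle H_r\psi,(H_0-w)\psi\rangle=\xi\eta\,|\psi|^2 .$$

Since $\|H_r\|=\sqrt{\xi^2+m^2}$, it follows that $\|R(w)\|\le1/\delta$, and hence that ${\rm Im}\,\Omega\ge\delta$. Plancherel's theorem and (3) give

$$\int\frac{dw}{2\pi}\|R\|_2^2=\int\|G(t)\|_2^2\,dt\le\frac{c_\vartheta}{\delta}.$$

Because $V^2=|\mathbf a|^2$, the squared singular values of $GV$ are the eigenvalues of $G^\dagger G|\mathbf a|^2$. The sum of their squares is at most the squared Hilbert-Schmidt norm of that operator. Therefore

$$\|GV\|_4^4\le I_4\int\frac{dw}{2\pi}\|R\|_4^4.\tag{8}$$

Using $\|R\|_4^4\le\|R\|^2\|R\|_2^2$, we obtain

$$\|GV\|\le\frac{a_*}{\delta},\qquad \|GV\|_2^2\le\frac{c_\vartheta I_2}{\delta},\qquad \|GV\|_4^4\le\frac{c_\vartheta I_4}{\delta^3}.\tag{9}$$

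Whenever $\|GV\|<1$, we have $W={\rm Re}\,L$, where

$$L=-\sum_{l\ge2}\frac{{\rm tr}(GV)^{2l}}{l},\qquad |L|\le\frac{\|GV\|_4^4}{2(1-\|GV\|^2)}.\tag{10}$$

### B. Small momenta on the ray

Let $\lambda=\rho e^{i\pi/3}$ with $0<\rho\le3M$. Then

$$\delta=\frac{\sqrt3\,\rho^2}{2\sqrt{\rho^2+4m^2}}\ge\frac{\rho^2}{\Lambda},\qquad \Lambda=2\sqrt{13/3}\,M .$$

Split $V=V_<+V_>$ according to whether $|\mathbf a(t)|\le\delta$ or $|\mathbf a(t)|>\delta$. Define the convex increasing function

$$\Psi(s)=8\min\{x^4+y^2:\ x,y\ge0,\ x+y=s\}.$$

One of $x,y$ is at least $s/2$, so $\Psi(s)\ge\min(s^4/2,\,2s^2)$. By (4), $W\le\sum_j\Psi(|\mu_j|)$.

Order the eigenvalues by decreasing modulus, and let $s_j$ denote the singular values in decreasing order. The inequalities of Weyl and Ky Fan state that, for every $N$,

$$\sum_{j\le N}|\mu_j|\le\sum_{j\le N}\left[s_j(GV_<)+s_j(GV_>)\right].$$

Such a weak majorization is preserved by any convex increasing function. Applying (9) to $V_<$ and $V_>$, we find

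$$W\le8\|GV_<\|_4^4+8\|GV_>\|_2^2\le\frac{24}{\delta}\int|\mathbf a|^2\min\left(1,\frac{|\mathbf a|^2}{\delta^2}\right)dt .$$

The right side decreases with $\delta$, so we may replace $\delta$ by $\rho^2/\Lambda$. Now $\int_0^\infty\min(1,r^4/\rho^4)\,d\rho=4r/3$. Taking $r=(\Lambda|\mathbf a|)^{1/2}$ and writing $W_+=\max(W,0)$, we get

$$\int_0^{3M}W_+(\rho e^{i\pi/3})\,\rho^2d\rho\le32\Lambda^{3/2}I_{5/2}\le272\,M^{3/2}I_{5/2}.\tag{11}$$

### C. Large momenta on the ray

A bound on $|W|$ alone would lead to a logarithmically divergent integral, so we use a cancellation. Consider the region $\rho\ge3M$, $\pi/3\le\vartheta\le\pi/2$. There $\eta\ge\sqrt3\rho/2>2.598M$, and hence $\eta-m\ge0.615\,\eta$.

The massless resolvent $R_0=(w-\lambda\boldsymbol\alpha\cdot\boldsymbol\nu)^{-1}$ has the singular values $|w\mp\lambda|^{-1}$, each twice. Thus $\|R_0\|\le1/\eta$ and $\int\|R_0\|_4^4\,dw/2\pi=\eta^{-3}$. We define $G$ throughout this region by the multiplier $R=(1-mR_0\beta)^{-1}R_0$. With (8),

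$$\|GV\|\le\frac{a_*}{\eta-m}<0.63,\qquad \|GV\|_4^4\le\frac{\eta\,I_4}{(\eta-m)^4}.$$

So the series $L$ is analytic in the region, and (10) gives

$$|\lambda^3L|\le\frac{(2/\sqrt3)^3}{1.2\,(0.615)^4}\,I_4\le9I_4 .$$

On the imaginary axis $G^\dagger=\beta G\beta$ and $V^\dagger=-\beta V\beta$. Every ${\rm tr}(GV)^{2l}$ is therefore real there, and ${\rm Re}(\lambda^2L\,d\lambda)=0$ along that axis. Along the ray $\vartheta=\pi/3$, on the other hand, ${\rm Re}(\lambda^2L\,d\lambda)=-W\rho^2d\rho$.

Apply Cauchy's theorem to $\lambda^2L$ on the part of the region with $\rho\le r$. Each of the two arcs has angle $\pi/6$ and contributes at most $9\pi I_4/6$. Thus, for every $r>3M$,

$$\left|\int_{3M}^rW(\rho e^{i\pi/3})\,\rho^2d\rho\right|\le3\pi I_4.\tag{12}$$

### D. Proof of Theorem 1

The map $z=\lambda^3$ takes $\Sigma$ onto the upper half-plane. For a bounded analytic function there, the logarithm of the modulus is at most the Poisson integral of its boundary values [17]. By Lemma 1,

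$$\frac{\pi y_0}{3}W(\lambda_0)\le\int_0^\infty\chi\,W(\rho)\,\rho^2d\rho+\int_0^\infty\chi_-W(\rho e^{i\pi/3})\,\rho^2d\rho,\tag{13}$$

where $\chi_-=y_0^2/[(\rho^3+x_0)^2+y_0^2]$.

Since $x_0\ge0$, the weight $\chi_-$ decreases from $\chi(0)$ to zero. We use (11) for $\rho\le3M$, and (12) with an integration by parts for $\rho>3M$. As $I_4\le M^{3/2}I_{5/2}$, the last integral in (13) is at most

$$\chi(0)\left(272M^{3/2}I_{5/2}+3\pi I_4\right)\le282\,\chi(0)\,M^{3/2}I_{5/2}.$$

At $\lambda_0$ we have $\|GV\|\le1/2$ and $c_\vartheta\le1+2/\sqrt3<9/4$. Equations (9) and (10) then give $|W(\lambda_0)|\le3I_4/(2\delta_0^3)$. Inserting these bounds and (5) into (13) proves (7). ∎

Since $f\le\ell$, the theorem also bounds the symmetrized pair spectrum. Interference fringes and multiphoton rings may lie far above $f_{\rm B}$. Once they are averaged over an energy width of at least $2a_*$, their excess is limited by the right side of (7).

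## V. Number density of pair production

### A. Arbitrary pulses

**Theorem 2.** *For every admissible pulse,*

$$n\le\Gamma\le n_{\rm B}+15\,M^{3/2}\int|e\mathbf A|^{5/2}dt.\tag{14}$$

*Proof.* Take $\lambda_0=re^{i\pi/6}$ in (7) and let $r\to\infty$. Then $\chi=r^6/(r^6+\rho^6)$ increases to $1$, and $\delta_0/r\to1/2$. The last term of (7) tends to $4\pi I_4$. Monotone convergence gives

$$\int_0^\infty\bar\ell\,\rho^2d\rho\le\int_0^\infty f_{\rm B}\,\rho^2d\rho+(282+4\pi)M^{3/2}I_{5/2}.$$

Integrate over $\boldsymbol\nu$, divide by $(2\pi)^3$, and note that $(282+4\pi)/(2\pi^2)<15$. ∎

Three consequences follow from (2) and (14).

First, reshaping the spectral phase or the polarization at a fixed power spectrum leaves $n_{\rm B}$ unchanged. Such shaping can lift $n$ above $n_{\rm B}$ by no more than the remainder in (14).

Second, since $\sigma\le1$, every admissible pulse of every polarization obeys

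$$n\le\frac{\Phi}{12\pi}+15M^{3/2}I_{5/2}.\tag{15}$$

Third, suppose the spectrum lies in the band $w_1\le|w|\le w_2$. Then $I_{5/2}\le a_*^{1/2}\Phi/w_1^2$, and

$$\frac n\Phi\le\frac{\sigma(w_2)}{12\pi}+\frac{15M^{3/2}a_*^{1/2}}{w_1^2}.\tag{16}$$

The duration does not appear in (16). For $w_2\le2m$ the first term vanishes. The efficiency then tends to zero with the amplitude, uniformly over all durations, chirps and polarizations.

### B. The power 5/2 is optimal

**Proposition.** *There are admissible pulses, indexed by $\varepsilon\to0$, with $n_{\rm B}=0$, $a_*=O(\varepsilon)$, $I_p=O(\varepsilon^{p-1})$ and $\liminf n/\varepsilon^{3/2}>0$. Hence no bound $n\le n_{\rm B}+CI_p$ with $p>5/2$ holds, even for weak fields.*

*Proof.* Set $m=1$. Let $\varphi$ be smooth, positive on $(-3,-1/2)$ and zero elsewhere. For a constant $c>0$ put

$$u(s)=\int\varphi(\zeta)e^{-i\zeta s}d\zeta,\qquad \mathbf a(t)=2c\,\varepsilon\,{\rm Re}\left[u(\varepsilon t)e^{-2it}\right]\mathbf e_1 .$$

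For $\varepsilon<1$ all frequencies $2+\varepsilon\zeta$ lie below threshold, so $n_{\rm B}=0$. The estimates for $a_*$ and $I_p$ follow by scaling.

Take $\mathbf q=\sqrt{\varepsilon x}\,\boldsymbol\nu$, so that $2\Omega=2+\varepsilon x+O(\varepsilon^2)$. In the variable $s=\varepsilon t$, the interaction-picture generator is bounded by the integrable function $2c|u(s)|$. By the Riemann-Lebesgue lemma it converges weakly to

$$-c\left[g(s)T+\bar g(s)T^\dagger\right],\qquad g=ue^{ixs},\qquad T=P_+\alpha_1P_-\big|_{\mathbf q=0}.$$

Each term of the Dyson series converges, by induction on its order, and the series is dominated. So $B$ tends to the pair amplitude $B_0(c,x)$ of the limiting system. This amplitude is entire in $c$ and continuous in $x$.

For $x>0$ we have $\int g\,ds=0$. Up to a phase and the factor $TT^\dagger T=T$, the coefficient of $c^3$ in $B_0$ is

$$-\int\bar g(s)\left(\int_{-\infty}^sg\right)^2ds=2\pi\iint\frac{\varphi(\zeta)\varphi(\zeta')\varphi(\zeta+\zeta'-x)}{(x-\zeta)(x-\zeta')}\,d\zeta\,d\zeta'.$$

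The integrand is nonnegative, and for $0<x<1$ it is positive near $\zeta=\zeta'=-1$. Thus, for some $c$, $B_0$ is nonzero on an interval of $x$. Since $d^3q=\tfrac12\varepsilon^{3/2}\sqrt x\,dx\,d\boldsymbol\nu$, Fatou's lemma gives $\liminf n/\varepsilon^{3/2}>0$. ∎

### C. Long falling pulses

**Theorem 3.** *Fix positive $E_0,\omega,b,\tau_1$ and any polarization $\boldsymbol\epsilon$ in (6). As $\tau_2\to\infty$,*

$$n=\frac{(eE_0)^2\tau_2}{48\sqrt\pi}+O\left(\sqrt{\tau_2}\,\ln^2\tau_2\right),\qquad \frac n\Phi\to\frac1{12\pi}.\tag{17}$$

*No smallness of $E_0$ is required.*

*Proof.* Set $m=1$ and $\tau=\tau_2\ge2$. Constants $C$ do not depend on $\tau$, $t$ or $\mathbf q$.

*Step 1: an admissible auxiliary pulse.* For $t\ge0$ let $\mathbf a(t)=\int_t^\infty e\mathbf E\,ds$. Continue it as $(1+t)\mathbf a(0)$ on $[-1,0]$ and as zero for $t<-1$. Let $\mathbf X(t)=\int_t^\infty\mathbf a\,ds$.

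For $t\ge0$, the ratio $h/\dot\phi$ decreases, so one integration by parts gives $|\mathbf a|\le2eE_0h/\dot\phi$. Also $|h^{(j)}|\le C_j(1+t)^{-j}$, so a second integration by parts gives

$$\mathbf a=eE_0\,{\rm Re}\left[\boldsymbol\epsilon\,\frac{he^{-i\phi}}{i\dot\phi}\right]+O\left((1+t)^{-3}\right).$$

Integrating this by parts once more bounds $\mathbf X$. Altogether, for $t\ge0$,

$$|\mathbf a|\le\frac{Ch}{1+t},\qquad|\dot{\mathbf a}|\le Ch,\qquad|\ddot{\mathbf a}|\le C(1+t)h,\qquad|\mathbf X|\le\frac C{(1+t)^2}.\tag{18}$$

In particular, $I_1\le C\ln\tau$, while $M$ and $I_{5/2}$ stay bounded.

Van der Corput's lemma [18] bounds $|\int he^{i\psi}dt|$ over any interval by $C|\ddot\psi|^{-1/2}$, when $\ddot\psi$ is constant and $h$ is monotone with values in $[0,1]$. Since $\ddot\phi=2b$,

$$\left|\int_{-\infty}^t\dot{\mathbf a}\,e^{iws}ds\right|\le C\quad\text{for all real }t,w.\tag{19}$$

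The function $1-\sigma$ is integrable, so (2) and (19) give

$$n_{\rm B}=\frac1{12\pi}\int|\dot{\mathbf a}|^2dt+O(1)=\frac{(eE_0)^2\tau}{48\sqrt\pi}+O(1).\tag{20}$$

In the last step we used $|{\rm Re}(\boldsymbol\epsilon e^{-i\phi})|^2=\tfrac12+\tfrac12{\rm Re}(\boldsymbol\epsilon\cdot\boldsymbol\epsilon\,e^{-2i\phi})$, whose oscillating part contributes $O(1)$.

*Step 2: all orders for the auxiliary pulse.* Let $S(t)$ be the interaction-picture evolution from $-\infty$. Define

$$\mathcal B=e^{i\mathbf v\cdot\mathbf X}P_+S(t)P_-,\qquad \mathcal A=e^{-i\mathbf v\cdot\mathbf X}P_-S(t)P_- .$$

Since $P_\pm\boldsymbol\alpha P_\pm=\pm\mathbf vP_\pm$, these obey

$$i\dot{\mathcal B}=g\mathcal A,\qquad i\dot{\mathcal A}=g^\dagger\mathcal B,\qquad g=-e^{2i\Omega t+2i\mathbf v\cdot\mathbf X}P_+\,\boldsymbol\alpha\cdot\mathbf a\,P_- .$$

Put $J(t)=\int_{-\infty}^tg\,ds$ and $j=\sup_t\|J\|$. Integration by parts gives

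$$i\mathcal B=J\mathcal A+i\int_{-\infty}^tJg^\dagger\mathcal B\,ds .$$

Unitarity gives $\|\mathcal A\|,\|\mathcal B\|\le1$, and hence $\|\mathcal B\|\le j(1+I_1)$. The integral term is then at most $j^2I_1(1+I_1)$. The two singular values of $\mathcal A$ lie in $[1-\|\mathcal B\|^2,1]$. Therefore

$$\left|\sqrt f-\|J(\infty)\|_2\right|\le Cj^2(1+I_1)^2 .$$

Write $J=J_0+J_1$, where $J_0$ is obtained by omitting the factor $e^{2i\mathbf v\cdot\mathbf X}$. Then $\|J_0(\infty)\|_2^2=f_{\rm B}$. One integration by parts and (19) give $\|J_0(t)\|\le C/\Omega$.

The term $J_1$ is the same Fourier integral with $\mathbf a$ replaced by $\mathbf y=(e^{2i\mathbf v\cdot\mathbf X}-1)\mathbf a$. By (18), for $t>0$,

$$|\dot{\mathbf y}|\le\frac{C}{(1+t)^2},\qquad|\ddot{\mathbf y}|\le\frac{Ch}{1+t}.$$

The ramp and the jumps of $\dot{\mathbf y}$ at its ends add only a constant to the total variation of $\dot{\mathbf y}$. One integration by parts gives $\|J_1(t)\|\le C/\Omega$, and two give $\|J_1(\infty)\|\le C\Omega^{-2}\ln\tau$.

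Thus $j\le C/\Omega$ and $|\sqrt f-\sqrt{f_{\rm B}}|\le C\Omega^{-2}\ln^2\tau$. As $\Omega^{-2}$ is square integrable in $\mathbf q$, the density $\tilde n$ of the auxiliary pulse satisfies

$$\left|\sqrt{\tilde n}-\sqrt{n_{\rm B}}\right|\le C\ln^2\tau.\tag{21}$$

*Step 3: the true rising edge.* In the gauge $\mathbf a(+\infty)=0$, the true and auxiliary pulses have the same $Q(t)$ for $t\ge0$. By (1) and the triangle inequality, $|\sqrt n-\sqrt{\tilde n}|\le C$ will follow if both pulses satisfy $\|Q(0)-Q(-\infty)\|\le C/\Omega^2$.

Write $H(t)^2=\Omega_t^2$ and put $Y=H\dot\Pi/(2i\Omega_t^2)$. Since $\dot\Pi$ anticommutes with $H$, we have $\dot\Pi=i[H,Y]$. Hence

$$\dot Q=\frac d{dt}\left(U^\dagger YU\right)-U^\dagger\dot YU .$$

For $t\le0$ both potentials are bounded uniformly in $\tau$, so $\Omega_t\ge\Omega/C$. It follows that

$$\|Y\|\le\frac{C|\dot{\mathbf a}|}{\Omega^2},\qquad \|\dot Y\|\le\frac{C(|\ddot{\mathbf a}|+|\dot{\mathbf a}|^2)}{\Omega^2}.$$

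Integrating over $(-\infty,0)$ for the true pulse, and over $(-1,0)$ for the auxiliary one, gives the required bound.

Combining this with (20) and (21) proves the formula for $n$. The limit of $n/\Phi$ follows from $\Phi=\sqrt\pi\,(eE_0)^2\tau/4+O(1)$. ∎

For $E_0=0.1E_{\rm cr}$ and $\tau_1=10/m$, Eq. (17) reads $n\sim1.2\times10^{-3}\,k\,m^3$. The gain over any fixed reference pulse therefore exceeds every finite factor as $k$ grows. The leading coefficient is independent of the carrier frequency, the chirp rate and the ellipticity.

The limit is also optimal. By (15), every family of admissible pulses with $M^{3/2}I_{5/2}=o(\Phi)$ has $\limsup n/\Phi\le1/(12\pi)$, whatever its chirp law or polarization. The auxiliary pulses of Step 1 belong to this class and reach that value. They differ from (6) only in the rising edge. They also show that the coefficient of $n_{\rm B}$ in (14) cannot be lowered.

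## VI. Summary and discussion

We have proved that the exact pair density in a homogeneous pulse exceeds its one-photon value by at most $15M^{3/2}\int|e\mathbf A|^{5/2}dt$. The same bound holds for the vacuum decay exponent, and a windowed version holds for the momentum spectrum. The bound allows arbitrary polarization, strength and duration, and both its leading term and the power $5/2$ are optimal. For the asymmetric chirped pulses of Ref. [4], we have shown that the enhancement continues linearly in the falling time and that the yield per unit fluence reaches the limiting value $1/(12\pi)$.

The results have several limits. The constant $15$ is not optimized. For the parameters $k\le5$ of Ref. [4], the remainder is much larger than the computed yields, so (14) does not replace those calculations. The bound is most informative for long pulses with a small potential, or with frequencies well above threshold. It requires zero net impulse, although Step 3 shows how a fixed impulse can be accommodated for $n$. Theorem 3 keeps $b$ fixed, so the instantaneous frequency eventually leaves the moderate range considered in Ref. [4], and the homogeneous model becomes a stronger idealization. The best constant in (14) and the extension to spatially varying fields remain open.

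## References

[1] F. Sauter, Z. Phys. **69**, 742 (1931); J. Schwinger, Phys. Rev. **82**, 664 (1951).

[2] R. Schützhold, H. Gies and G. Dunne, Phys. Rev. Lett. **101**, 130404 (2008).

[3] C. K. Dumlu, Phys. Rev. D **82**, 045007 (2010).

[4] N.-Z. Chen, O. Amat, L.-N. Hu, H.-H. Fan and B.-S. Xie, *Asymmetric pulse effects on pair production in chirped electric fields*, arXiv:2401.17007.

[5] Z. L. Li, Y. F. Chen, R. Z. Jiang and Y. J. Li, arXiv:2510.00465.

[6] A. Jangir and A. Ahmed, arXiv:2601.16088.

[7] A. Jangir, arXiv:2610.09915.

[8] C. Kohlfürst, M. Mitter, G. von Winckel, F. Hebenstreit and R. Alkofer, arXiv:1212.1385; F. Fillion-Gourdeau, F. Hebenstreit, D. Gagnon and S. MacLean, arXiv:1704.08919.

[9] H. Taya, H. Fujii and K. Itakura, arXiv:1405.6182.

[10] P. Boonserm and M. Visser, Ann. Phys. **323**, 2779 (2008).

[11] V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971); P. Deift and R. Killip, Commun. Math. Phys. **203**, 341 (1999).

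[12] R. L. Frank, A. Laptev and O. Safronov, arXiv:1601.03122; J.-C. Cuenin and P. Siegl, arXiv:1705.04833.

[13] M. Cwikel, Ann. Math. **106**, 93 (1977); R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Duke Math. J. **162**, 435 (2013).

[14] I. Bialynicki-Birula, P. Górnicki and J. Rafelski, Phys. Rev. D **44**, 1825 (1991).

[15] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chaps. 1–3 and 9.

[16] R. Jost and A. Pais, Phys. Rev. **82**, 840 (1951); F. Gesztesy and K. A. Makarov, Integr. Equ. Oper. Theory **47**, 457 (2003).

[17] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chap. II.

[18] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.
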